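# Averaging through separatrices without noise, and sharp noise thresholds on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small deterministic perturbations of a conservative flow can produce a random slow motion. Beyond one or two frequencies, or when the flow has ergodic components of positive measure, this has been derived by adding noise and removing it only after averaging. We determine how much noise is needed. In any dimension, none is needed if the averaged motion is unique backward in time. This extends Anosov's averaging theorem through separatrices and proves the flux formula for capture probabilities with any number of frequencies. On surfaces we also treat averaged trajectories that merge. For a perturbation of size $\varepsilon$, the critical noise amplitude in slow time is $\varepsilon$ on the sphere, and $\varepsilon^{1/2+o(1)}$ for typical flows with minimal components. Both exponents are optimal.

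## 1. Introduction

Let $v,b,\sigma_1,\dots,\sigma_l$ be smooth vector fields on a manifold $M$, and let the flow $\phi_s$ of $v$ preserve a smooth volume $m$. We study

$$dX_t=\varepsilon^{-1}v(X_t)\,dt+b(X_t)\,dt+\delta\sum_j\sigma_j(X_t)\circ dW^j_t .\tag{1}$$

Throughout, $\varepsilon\to0$ and $\delta=\delta(\varepsilon)\to0$. The case $\delta\equiv0$ is the system $\dot x=v+\varepsilon b$ in slow time. The generalized Landau–Lifshitz equations of Freidlin and Hu [FH] have this form, with $M$ a level surface of a function $F$ on $\mathbb R^3$ and $v=\nabla F\times\mathbf d$.

The thesis of [BF], [FH] and [DFK] is that the slow motion is intrinsically random. It branches at saddles, and it waits an exponential time in ergodic components of positive area. The question is whether this describes the deterministic system, or a system with very little noise.

**Previous results.**

* Anosov [An] and Kasuga [Ka] justified averaging in any dimension for ergodic fast motion, away from singular fibres.
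* The flux formula for capture probabilities at a separatrix (see Arnold [Ar]) was proved for one frequency by Neishtadt [N]. Neishtadt and Okunev [NO] proved it for two frequencies, assuming analyticity and genericity. Both papers give convergence rates.
* On surfaces, the limiting Markov process was obtained in the iterated limit "first $\varepsilon\to0$, then $\delta\to0$" by Brin–Freidlin [BF], Freidlin–Hu [FH] and Dolgopyat–Freidlin–Koralov [DFK]. See Dolgopyat–Koralov [DK] for higher genus. The higher-dimensional results in [FW] and [F2] also use iterated limits with noise.
* Random initial data can replace noise for certain friction-like perturbations in genus zero [BF], [FH], but not in general [BF]. The survey [F1] states that this regularization "as a rule does not work if first integrals have critical points".

**New results.** Theorem 1 gives the limit law in any dimension, with no lower bound on the noise, whenever the averaged motion is backward unique. Theorem 2 deduces the capture formula for arbitrary ergodic fast motion. It covers the branching on an open book that [FH, equation (2.9)] left for future work. Theorems 3 and 4 treat the joint limit on closed surfaces of any genus:

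| Situation | Sufficient noise | Counterexample for |
|---|---|---|
| No merging, random initial point | none | — |
| Merging allowed, no minimal component | $\delta/\varepsilon\to\infty$ | $\delta\le c\varepsilon$ |
| Merging allowed, typical minimal components | $\delta\ge\varepsilon^{1/2-\kappa}$, any $\kappa>0$ | $\delta\le c\varepsilon^{1/2}$ |

In particular, without merging, the exponential holding time of [FH] and [DFK] belongs to the deterministic system. With merging, it can be an artefact of the noise. To my knowledge these results are new. They give no convergence rates.

## 2. Statements

Vector fields act on functions as derivations. Convergence of processes means weak convergence of continuous paths on $[0,T]$.

### 2.1. The limit law in any dimension

Let $M$ be compact with $m(M)=1$. Boundary and corners are allowed if $\phi_s$ preserves $M$ and $b,\sigma_j$ vanish near the boundary. Let $F_1,F_2,\dots$ be finitely or countably many smooth first integrals of $v$. Put

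$$\pi=(F_k),\qquad \Gamma=\pi(M),\qquad \bar m=\pi_*m,\qquad Y^\varepsilon_t=\pi(X_t).$$

For $f\in L^1(m)$, let $\bar f\circ\pi$ be the conditional expectation of $f$ given $\pi$. We assume ergodicity on almost every fibre:

**(E)** For continuous $f$, $\ \frac1n\int_0^nf\circ\phi_s\,ds\to\bar f\circ\pi$ in $L^1(m)$.

Fix bounded Borel versions of $\overline{bF_k}$ and of $D=\overline{\operatorname{div}b}$. Fix any Borel set $N\subset\Gamma$ with $\bar m(N)=0$. An *averaged path* is a continuous $y:[0,T]\to\Gamma$ that spends zero time in $N$ and satisfies

$$F_k(y_t)-F_k(y_0)=\int_0^t\overline{bF_k}(y_s)\,ds\qquad\text{for all }k,t.\tag{2}$$

**Theorem 1.** *Assume (E). Let $A\subset\Gamma$ be a Borel set such that each $y\in A$ is the endpoint, at time $T$, of exactly one averaged path $\gamma_y$. Let $X_0$ have density $\rho\in L^1(m)$. Then, for any $\sigma_j$, any $0\le\delta(\varepsilon)\to0$ and any bounded continuous path functional $\Psi$,*

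$$\mathbb E\big[\Psi(Y^\varepsilon)1_A(Y^\varepsilon_T)\big]\to\int_A\Psi(\gamma_y)\,\bar\rho(\gamma_y(0))\,e^{-\int_0^TD(\gamma_y(s))ds}\,\bar m(dy).\tag{3}$$

### 2.2. Separatrix crossing

Suppose the phase space contains an invariant open set $V\times Z$, where $Z\subset\mathbb R^d$ is a ball and $d\ge0$. Assume the following.

* The coordinate $z\in Z$ and a smooth proper function $h:V\to(-h_0,h_0)$ are first integrals.
* The set $\{h=0\}$ has measure zero and contains all critical points of $h$.
* Let $V_0,\dots,V_k$ be the components of $\{h\ne0\}$ and put $r=|h|$. For each $i$, the flow is ergodic on almost every level set of $(r,z)$ in $V_i\times Z$.

The slow space is an open book. Its pages have coordinates $(r,z)$ and are glued along the binding $r=0$. Let $[f]_i$ be the density of the image of $fm|_{V_i\times Z}$ under $(r,z)$. Put

$$P_i=[1]_i,\qquad \Theta_i=[br]_i,\qquad \Xi_i=[bz]_i .$$

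The averaged equation on page $i$ is $\dot r=\Theta_i/P_i$, $\dot z=\Xi_i/P_i$. We show below that the fluxes $\Theta_i$ extend continuously to $r=0$, where they sum to zero.

**Theorem 2.** *Suppose $\Theta_0(0,z)<0<\Theta_i(0,z)$ for all $i\ge1$ and $z\in Z$. Let $Y$ follow the averaged equation and, on reaching the binding at $z$, pass immediately to page $i$ with probability*

$$\Theta_i(0,z)/|\Theta_0(0,z)|.$$

*Let $X_0$ have a density with compact support in $V_0\times Z$, and let $Y_0$ have the projected law. Suppose that the paths of $Y$ issuing from this support stay in a compact part of the book up to time $T$. Then, for any $0\le\delta(\varepsilon)\to0$, the process $X$ stays in $V\times Z$ up to time $T$ with probability tending to one, and its projection converges to $Y$.*

The product structure exists near any compact critical level of a family $H(\cdot,z)$ that contains a single, nondegenerate, critical point. Take $h$ to be $H$ minus the critical value. The Morse lemma with parameters and a partition of unity give lifts of the fields $\partial_{z_j}$ that annihilate $h$, and their flows trivialize the family. Thus Theorem 2 applies to the following systems.

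1. The field $v=\nabla F\times\nabla G$ in $\mathbb R^3$, with a perturbation that destroys both integrals. Here $z=F$.
2. Slow–fast systems with Hamiltonian fast motion in any number of degrees of freedom, ergodic on almost every component of the energy levels.
3. An oscillator $H(p,q,z)$ with a figure-eight separatrix, coupled to any number of fast angles $\dot\varphi=\omega(p,q,z)$. The mean frequencies need only be rationally independent on almost every invariant torus.

### 2.3. Surfaces

Let $M$ be a closed oriented surface. Locally $\iota_vm=\pm dh$. Assume that the zeros of $v$ are nondegenerate and that no orbit joins two distinct saddles. We use the standard structure theory of such flows [NZ], [DK].

* $M$ decomposes into finitely many centres, figure-eights, open cylinders of periodic orbits, and closed *minimal components*.
* In a minimal component, every forward orbit that does not converge to a saddle is dense. Its boundary consists of homoclinic loops. Each loop forms one end of a cylinder lying on its other side.
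* The return map to a transversal arc in a minimal component, parametrized by $h$, is an interval exchange. Periods and return times have at most logarithmic singularities.

We assume that $m$ is ergodic on each minimal component. Call a point *regular* if it is not a zero of $v$ and its forward orbit does not converge to a saddle.

Collapsing periodic orbits, figure-eights and minimal components gives a map $\pi$ onto a graph $\Gamma$, whose edges are the cylinders. This fits §2.1: take for $F_k$ countably many smooth functions on $\Gamma$, constant near each vertex, that separate points and give local coordinates on the edges.

For a closed orbit $\ell_h$, let $P(h)$ be its period and $\Theta(h)=\oint_{\ell_h}bh\,dt$ its flux. On a cylinder,
$$dm=dh\,dt,\qquad \Theta'=\oint\operatorname{div}b\,dt.$$
At an end $e$ of an edge, choose $h$ to vanish at the vertex and to be positive on the edge. Put $\Theta_e=\Theta(0+)$. We assume $\Theta_e\ne0$ except at centres. Call $e$ *outgoing* if $\Theta_e>0$ and *incoming* if $\Theta_e<0$. At a vertex $O$, the divergence theorem gives

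$$\sum_e\Theta_e=\int_{\pi^{-1}(O)}\operatorname{div}b\,dm.\tag{4}$$

Let $Y$ be the following Markov process, which is the one found in [BF], [FH] and [DFK].

* On edges, $\dot h=\Theta/P$.
* At a figure-eight, $Y$ immediately takes an outgoing end $e$, with probability proportional to $\Theta_e$.
* At a minimal component $\mathcal E$, it leaves through each outgoing end $e$ at rate $\Theta_e/m(\mathcal E)$.

Centres and zeros of $\Theta$ are not reached in finite time, in either time direction.

For an interval exchange $S$ of $J$, let $\mathcal P_n$ be the partition of $J$ by the points $S^{-j}\xi$, where $0\le j<n$ and $\xi$ is a break point of $S$. Let $\Delta_n$ be the length of its shortest atom. A *connection* is a forward orbit segment from a break point of $S^{-1}$ to a break point of $S$. Boshernitzan's condition is:

**(B)** $S$ has no connection, and $\Delta_n\ge c_\tau n^{-\tau}$ for every $\tau>1$, with $c_\tau>0$.

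For each irreducible permutation, (B) holds for almost all lengths ([Bo]; see [MMY, §1.3.1, Remark 2]). So does ergodicity, by the Masur–Veech theorem.

**Theorem 3.** *The process $Y^\varepsilon$ converges to $Y$, started at $\pi(X_0)$, in each of the following cases.*

*(a) Every figure-eight has exactly one incoming end, no minimal component has an incoming end, and $X_0$ has a density. The $\sigma_j$ are arbitrary, and $\delta\equiv0$ is allowed.*

*(b) There is no minimal component, and $\delta/\varepsilon\to\infty$.*

*(c) Each minimal component has a transversal whose return map satisfies (B), and $\delta\ge\varepsilon^{1/2-\kappa}$ for some $\kappa>0$.*

*In (b) and (c), the $\sigma_j$ are assumed to span every tangent plane, and $X_0$ may be any fixed regular point.*

**Theorem 4.** *There are systems $(v,b)$ satisfying the standing assumptions of §2.3, and smooth initial densities, with the following properties. For any $\sigma_j$ there is $c>0$ such that $Y^\varepsilon$ does not converge to $Y$:*

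*(i) on the sphere, whenever $\delta\le c\varepsilon$;*

*(ii) on the torus, with (B) satisfied, whenever $\delta\le c\sqrt\varepsilon$.*

## 3. Proof of Theorem 1

The use of phase volume follows the idea of [Ar] and [N]. Step 2 is a form of Kasuga's argument [Ka], and Step 3 is a form of Eagleson's [Ea].

Set $a\nabla u=\frac12\sum(\sigma_ju)\sigma_j$ and $b_\delta=b-\frac{\delta^2}2\sum(\operatorname{div}\sigma_j)\sigma_j$. The generator of (1) is

$$Lu=\varepsilon^{-1}vu+b_\delta u+\delta^2\operatorname{div}(a\nabla u).$$

In this section $\mathbb E_m$ refers to the initial law $m$.

**Step 1: conservation of mass.** For smooth $f$ we have $\int(L+\operatorname{div}b_\delta)f\,dm=0$. The Feynman–Kac semigroup of $L+\operatorname{div}b_\delta$ preserves smoothness, because (1) generates a smooth stochastic flow. It therefore preserves integrals:

$$\mathbb E_m\Big[f(X_t)\,e^{\int_0^t\operatorname{div}b_\delta(X_s)ds}\Big]=\int f\,dm.\tag{5}$$

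Hence the density of $X_t$ lies between $e^{-Ct}$ and $e^{Ct}$, uniformly in $\varepsilon$.

Since $vF_k=0$, each $F_k(X_t)$ has drift $bF_k+O(\delta^2)$ and quadratic variation growing at rate $O(\delta^2)$. So $Y^\varepsilon$ is tight, for any initial law. Let $\mathbb Q$ be a subsequential limit for the initial law $m$. Its time marginals are at most $e^{CT}\bar m$.

These marginal bounds let us pass to the limit in expressions where a bounded Borel function on $\Gamma$ is evaluated at a fixed time or integrated over time. Indeed, replacing it by a continuous function that is close in $L^1(\bar m)$ causes a uniformly small error. We use this without further comment.

**Step 2: averaging.** For smooth $f$, put $\psi=-\int_0^n(1-s/n)f\circ\phi_s\,ds$. Then
$$v\psi=f-\frac1n\int_0^nf\circ\phi_s\,ds .$$
By Itô's formula, $\mathbb E_m\sup_{t\le T}|\int_0^tv\psi(X_s)ds|\le C_n\varepsilon$. Let $\varepsilon\to0$ and then $n\to\infty$. Using (E) and the density bound, we get

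$$\mathbb E_m\sup_{t\le T}\Big|\int_0^t\big(f(X_s)-\bar f(Y^\varepsilon_s)\big)ds\Big|\to0.\tag{6}$$

Taking $f=bF_k$ shows that $\mathbb Q$-almost every path satisfies (2). By the marginal bound, it spends zero time in $N$. So $\mathbb Q$ is carried by averaged paths.

Taking $f=\operatorname{div}b$ in (6) and using (5) gives, for bounded Borel $g$ on $\Gamma$,

$$\int g(y_T)\,e^{\int_0^TD(y_s)ds}\,d\mathbb Q=\int g\,d\bar m.\tag{7}$$

**Step 3: replacing $\rho$ by $\bar\rho$.** By approximation in $L^1$, we may assume $\rho$ continuous. Fix $s\ge0$. Then $\rho(X_{\varepsilon s})-\rho(\phi_sX_0)\to0$ in probability. By tightness on $[0,T+1]$, also $\Psi(Y^\varepsilon_{\varepsilon s+\cdot})-\Psi(Y^\varepsilon)\to0$ in probability. The density of $X_{\varepsilon s}$ is $1+O(\varepsilon)$. The Markov property therefore gives

$$\mathbb E_m[\rho(\phi_sX_0)\Psi(Y^\varepsilon)]-\mathbb E_m[\rho(X_0)\Psi(Y^\varepsilon)]\to0.$$

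Average over $s\in[0,n]$ and apply (E). Along our subsequence, the law of $Y^\varepsilon$ with initial density $\rho$ tends to $\bar\rho(y_0)\,\mathbb Q$.

**Step 4: identification.** Averaged paths form a Borel set, so $y\mapsto\gamma_y$ is Borel on $A$ by the Lusin–Souslin theorem. On $\{y_T\in A\}$, the path equals $\gamma_{y_T}$, $\mathbb Q$-almost surely. Apply (7) to

$$g(y)=1_A(y)\,\Psi(\gamma_y)\,\bar\rho(\gamma_y(0))\,e^{-\int_0^TD(\gamma_y(s))ds}.$$

This gives (3) along the subsequence. The right side does not depend on the subsequence. ∎

## 4. Proofs of Theorems 2 and 3(a)

### Proof of Theorem 2

**Regularity.** Write $m=\mu(x,z)\,dx\,dz$. Then $[f]_i=\int f\mu\,d\nu_{i,r}$, where $dx=d\nu_{i,r}\,dr$ on $V_i$. The measures $\nu_{i,r}$ do not depend on $z$, and their total mass $n(r)$ is integrable at $r=0$. For smooth $f$, the function $[f]_i$ and all its $z$-derivatives are thus $O(n(r))$, locally uniformly in $z$.

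Apply the identity $\int bf\,dm=-\int f\operatorname{div}b\,dm$ to functions $f(r,z)$ supported in a page. It gives

$$\partial_r\Theta_i+\operatorname{div}_z\Xi_i=[\operatorname{div}b]_i=P_iD.\tag{8}$$

So $\partial_r\Theta_i$ and $\partial_r\partial_z\Theta_i$ are $O(n(r))$. Hence $\Theta_i$ and $\partial_z\Theta_i$ extend continuously to $r=0$. Apply the same identity to $f(z)\chi(h/r_0)$, with $\chi$ a bump function equal to one near zero. Letting $r_0\to0$ gives $\sum_i\Theta_i(0,z)=0$.

Near the binding, the averaged equation reads

$$dz/dr=\Xi_i/\Theta_i,\qquad dt/dr=P_i/\Theta_i .$$

The right sides and their $z$-derivatives are $O(n(r))$. By Carathéodory's theorem, each page has exactly one solution ending or starting at a given point of the binding. It depends continuously on that point, and the travel time is finite. Thus $Y$ is well defined.

**Localization.** Multiply $b$ and the $\sigma_j$ by a compactly supported cutoff $\chi(h,z)\ge0$ that equals one near all the paths of $Y$. It suffices to prove convergence for the modified system, since the two systems agree until they leave $\{\chi=1\}$.

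We apply Theorem 1 on a compact set $\{|h|\le h_1\}\times\overline{Z'}$ containing the support of $\chi$ in its interior. The first integrals are $z$ and the smooth functions $e^{-1/|h|}1_{V_i}$. The null set $N$ is the binding.

**Backward uniqueness.** Inside a page, an averaged path solves a smooth differential equation. By the signs of the fluxes, it can reach the binding only from page $0$, and it cannot enter page $0$ from the binding. It also spends zero time on the binding. So a path that is on the binding at time $s>0$ lies in page $0$ throughout $[0,s)$.

By the uniqueness proved above, Theorem 1 applies to the set $A$ of endpoints of paths of $Y$ that lie off the binding.

**The weights.** By (8), the averaged field has divergence $D$ with respect to $\bar m=P_j\,dr\,dz$. Parametrize solutions in page $j$ by the time $s$ and place $\zeta$ at which they cross $\{r=r_0\}$, for small $r_0$. Liouville's theorem gives

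$$\bar m(dy_t)=e^{\int_s^tD(y_{t'})dt'}\,|\Theta_j(r_0,\zeta)|\,ds\,d\zeta .$$

As $r_0\to0$, the crossing data converge locally uniformly. Testing against continuous functions of these data shows that the formula also holds for $r_0=0$.

Use it with $(t,j)=(0,0)$ and with $(t,j)=(T,i)$. On paths captured in page $i$ we obtain

$$e^{-\int_0^TD}\,\bar m(dy_T)=\frac{\Theta_i(0,\zeta)}{|\Theta_0(0,\zeta)|}\,\bar m(dy_0).$$

On paths that do not meet the binding, the same identity holds with factor one. Initial points that reach the binding exactly at time $T$ form a null set.

The right side of (3) is therefore $\mathbb E\Psi(Y)$. Taking $\Psi=1$ shows that $\mathbb P(Y^\varepsilon_T\in A)\to1$, so the indicator in (3) can be dropped. ∎

### Proof of Theorem 3(a)

Let $N$ consist of the centres and figure-eights. An averaged path reaches a figure-eight only through its unique incoming end. A path located at a minimal component has been there since time zero. So Theorem 1 applies with $A=\Gamma\setminus N$.

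On the part of an edge where $\Theta\neq0$, let $s$ be the time parameter of the averaged motion. Then

$$d\bar m=|\Theta|\,ds,\qquad D=\Theta'/P=\tfrac d{ds}\log|\Theta| .$$

For paths starting on such a part, the factors in (3) telescope:

$$e^{-\int_0^TD}\,\bar m(dy_T)=\Pi\cdot\bar m(dy_0).$$

Here $\Pi$ is the product of the ratios $\Theta_{\rm out}/|\Theta_{\rm in}|$ over the figure-eights crossed. By (4), these ratios are the branching probabilities of $Y$. On $\{\Theta=0\}$, paths are constant and $D=0$ almost everywhere.

At a minimal component $\mathcal E$, (4) gives $D=D_{\mathcal E}:=\sum_e\Theta_e/m(\mathcal E)$. Paths that leave $\mathcal E$ through $e$ at time $s$ thus have weight

$$m(\mathcal E)\cdot\frac{\Theta_e}{m(\mathcal E)}\,e^{-D_{\mathcal E}s}\,ds\cdot\Pi .$$

The constant path has weight $m(\mathcal E)e^{-D_{\mathcal E}T}$. After multiplication by $\bar\rho(y_0)$, these weights are the law of $Y$. ∎

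## 5. Proof of Theorem 3(b) and (c)

Fix a metric with area form $m$. Let $R^\varepsilon_\lambda=(\lambda-L)^{-1}$ for $\lambda>0$, and put
$$R_\lambda g(x)=\mathbb E_{\pi(x)}\int_0^\infty e^{-\lambda t}\bar g(Y_t)\,dt .$$

**Proposition 5.** *If $g$ is smooth and $x_\varepsilon\to x$ with $x$ regular, then $R^\varepsilon_\lambda g(x_\varepsilon)\to R_\lambda g(x)$.*

This implies the theorem. The measures $R^\varepsilon_\lambda(x_\varepsilon,\cdot)$ converge weakly to $R_\lambda(x,\cdot)$, which is carried by regular points. Say that a uniformly bounded family $g_\varepsilon$ *converges regularly* to $g$ if $g_\varepsilon(x_\varepsilon)\to g(x)$ whenever $x_\varepsilon\to x$ with $x$ regular. By the extended continuous mapping theorem, $R^\varepsilon_\lambda g_\varepsilon$ then converges regularly to $R_\lambda g$.

By induction, for continuous functions $g_j$ on $\Gamma$,
$$R^\varepsilon_{\lambda_1}\big(g_1R^\varepsilon_{\lambda_2}(g_2\cdots R^\varepsilon_{\lambda_n}g_n)\big)(x)$$
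converges to the corresponding expression for $Y$. This is the Laplace transform of $\mathbb E_x\prod_jg_j(Y^\varepsilon_{t_1+\dots+t_j})$. Tightness and uniqueness of Laplace transforms give the theorem.

We now prove the proposition. Write $u=R^\varepsilon_\lambda g$. It is smooth, and both $u$ and $Lu=\lambda u-g$ are uniformly bounded. We pass to subsequences freely, since the limit will be identified.

### 5.1. The basic estimate

**Lemma 6.** $\ \|\nabla u\|_2\le C/\delta$ *and* $\|vu\|_2\le C(\varepsilon/\delta+\sqrt\varepsilon)$.

*Proof.* Multiplying the equation by $u$ gives

$$\delta^2\int a\nabla u\cdot\nabla u=-\int uLu-\tfrac12\int u^2\operatorname{div}b_\delta\le C.$$

Multiplying it by $\varepsilon\,vu$ gives

$$\|vu\|_2^2=\varepsilon\int(Lu-b_\delta u)\,vu+\frac{\varepsilon\delta^2}2\sum_j\int(\sigma_ju)(\sigma_jvu).$$

Write $\sigma_jv=v\sigma_j+[\sigma_j,v]$. Since $\operatorname{div}v=0$, we have $\int(\sigma_ju)\,v(\sigma_ju)=0$. The last term is therefore at most $C\varepsilon\delta^2\|\nabla u\|_2^2\le C\varepsilon$. Thus $\|vu\|_2^2\le C(\varepsilon/\delta)\|vu\|_2+C\varepsilon$. ∎

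In both (b) and (c), it follows that $\|vu\|_2\to0$.

### 5.2. Edges

On a cylinder, $\int\operatorname{osc}_{\ell_h}u\,dh\le\|vu\|_1\to0$. Define

$$Q(h)=\oint_{\ell_h}\big(u\,b_\delta h+\delta^2a\nabla u\cdot\nabla h\big)\,dt.$$

By Lemma 6, $Q-\Theta\bar u\to0$ in $L^1(dh)$. The divergence theorem gives

$$Q(h_2)-Q(h_1)=\int_{h_1<h<h_2}(\lambda u-g+u\operatorname{div}b_\delta)\,dm.\tag{9}$$

So the functions $Q$ are equicontinuous and bounded. Along a subsequence they converge uniformly to some $Q_0$. Put $U=Q_0/\Theta$ on $\{\Theta\ne0\}$. Along a further subsequence, $u\to U(h)$ uniformly on $\ell_h$ for almost every such $h$. Call these levels *good*.

The function $U$ is bounded and continuous. It has a limit $U_e$ at each end $e$ not attached to a centre. Passing to the limit in (9) gives

$$(\Theta/P)\,U'=\lambda U-\bar g.\tag{10}$$

Now let $x_\varepsilon\to x\in\ell_{h_*}$. Near $\ell_{h_*}$, choose a smooth $\psi$ with $v\psi=\Theta/P-bh$. Then

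$$L(h+\varepsilon\psi)=\Theta/P+o(1).\tag{11}$$

Suppose $\Theta(h_*)\ne0$. Choose good levels $h_-<h_*<h_+$ close to $h_*$, and let $\tau$ be the exit time from the annulus between them. By (11) and Dynkin's formula, $\mathbb E\tau\le C(h_+-h_-+\varepsilon)$. Also $|u(x_\varepsilon)-\mathbb Eu(X_\tau)|\le C\,\mathbb E\tau$. Letting $\varepsilon\to0$ and then $h_\pm\to h_*$ gives $u(x_\varepsilon)\to U(h_*)$.

Suppose $\Theta(h_*)=0$. Then (11) and Gronwall's lemma give $h(X_t)\to h_*$ in probability, uniformly on bounded time intervals. A corrector with $v\psi=\bar g-g$ then gives $u(x_\varepsilon)\to\bar g(h_*)/\lambda$, as the proposition asserts.

### 5.3. Figure-eights

Let $\chi_0$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ near $[r,\infty)$. Given a vertex, let $\chi$ equal $1$ on its fibre, $\chi_0(h)$ on the adjacent ends, and $0$ elsewhere.

For convex $\beta$ we have $L\beta(u)\ge\beta'(u)Lu$, with equality if $\beta$ is affine. Since $v\chi=0$,

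$$\int\beta(u)\big[-b_\delta\chi-\chi\operatorname{div}b_\delta+\delta^2\operatorname{div}(a\nabla\chi)\big]\ge\int\chi\,\beta'(u)(\lambda u-g).\tag{12}$$

At a figure-eight, let $\varepsilon\to0$ and then $r\to0$. We get $\sum_e\Theta_e\beta(U_e)\ge0$, with equality for affine $\beta$. The three fluxes are nonzero and sum to zero, so there are two cases.

* If one end is incoming, take $\beta(s)=s$.
* If two ends are incoming, take $\beta(s)=(s-U_{\rm out})^2$. This forces both incoming values to equal $U_{\rm out}$.

In either case, for every incoming end $e'$,

$$U_{e'}=\sum_{e\ \rm out}\Theta_eU_e\Big/\sum_{e\ \rm out}\Theta_e.\tag{13}$$

### 5.4. Almost invariant functions of an interval exchange

This subsection and the next are needed only for (c). Let $S$ be an exchange of $J$ satisfying (B).

**Lemma 7.** *Let $E\subset J$ be a finite union of intervals with at most $n$ endpoints in the interior of $J$, where $n\ge1$. Suppose $|E\triangle S^{-1}E|\le\omega$ and $0<3\omega<\Delta_{2n}$. Then $\min(|E|,|J\setminus E|)\le n\omega$.*

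*Proof.* Let $I\subset J$ be an open interval of length $3\omega$. Since $\mathcal P_n\vee S^n\mathcal P_n=S^n\mathcal P_{2n}$, it contains at most one division point of this partition. A division point common to $\mathcal P_n$ and $S^n\mathcal P_n$ would give a connection. So either $I,SI,\dots,S^nI$ or $I,S^{-1}I,\dots,S^{-n}I$ are all intervals.

These intervals are disjoint. Otherwise, for some $1\le k\le n$, the map $S^k$ translates an atom of $\mathcal P_k$ by an amount $\theta$ with $|\theta|<\Delta_{2n}$. We have $\theta\ne0$, because an exchange without connections has no periodic points. The atom and its image then overlap, and $\mathcal P_k\vee S^k\mathcal P_k$ has an atom of length at most $|\theta|<\Delta_{2k}$. This is impossible.

One of these $n+1$ disjoint intervals contains no endpoint of $E$. It meets $E$ in measure $0$ or $3\omega$. Along the chain of intervals, the measure of the intersection with $E$ changes by at most $|E\triangle S^{-1}E|\le\omega$ in total. Hence $|I\cap E|\le\omega$ or $|I\cap E|\ge2\omega$.

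By continuity in the position of $I$, the same alternative holds for all $I$. In the first case, every component of $E$ has length at most $\omega$, and there are at most $n$ components. In the second case the same is true of $J\setminus E$. ∎

**Lemma 8.** *Let $w=w_\varepsilon\in C^1(J)$ satisfy*
$$\|w'\|_2\le\Lambda:=C\varepsilon^{\kappa-1/2},\qquad\|w\circ S-w\|_2\le\eta:=C\varepsilon^{1/2}|\log\varepsilon|.$$
*Then $\operatorname{osc}_Jw\to0$.*

*Proof.* We use a level-set iteration in the manner of De Giorgi. Let $s_0$ be a median of $w$. Put $E_t=\{w>t\}$, $\mu(t)=|E_t|$ and $n(t)=\#\{w=t\}$. Fix $d>0$. For $s\ge s_0$, the coarea formula and the Cauchy–Schwarz inequality give

$$\int_s^{s+d}n(t)\,dt\le\Lambda\mu(s)^{1/2},\qquad\int_s^{s+d}|E_t\triangle S^{-1}E_t|\,dt\le\eta\,(2\mu(s))^{1/2}.$$

If $\mu(s)>0$, some $t\in(s,s+d)$ therefore satisfies

$$n(t)\le3\Lambda\mu(s)^{1/2}/d,\qquad|E_t\triangle S^{-1}E_t|\le\omega:=5\eta\mu(s)^{1/2}/d.$$

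We have $|E_t|\le|J|/2$, so $E_t$ is empty if $n(t)=0$. Otherwise Lemma 7 applies for small $\varepsilon$, uniformly in $s$, because $\Lambda^\tau\eta\to0$ for $\tau>1$ close to $1$. In all cases,

$$\mu(s+d)\le15\Lambda\eta\,d^{-2}\mu(s)\le\varepsilon^{\kappa/2}\mu(s)$$

for small $\varepsilon$. With $k=\lceil4/\kappa\rceil$ we get $\mu(s_0+kd)\le|J|\varepsilon^2$. Hence

$$\max w\le s_0+kd+\int_{E_{s_0+kd}}|w'|\le s_0+kd+C\Lambda\varepsilon .$$

The same argument applies to $-w$. Since $d$ is arbitrary and $k$ does not depend on $d$, the lemma follows. ∎

### 5.5. Minimal components

Let $\mathcal E$ be a minimal component, with transversal $J$ and return map $S$ satisfying (B). In case (c), Lemma 6 gives $\|\nabla u\|_2\le\Lambda$ and $\|vu\|_2\le C\sqrt\varepsilon$.

For a compact transversal arc $I$ parametrized by $h$, put
$$w_I(h)=\int_0^1u(\phi_sh)\,ds .$$
The map $(h,s)\mapsto\phi_sh$ preserves area, and on $I\times[0,t]$ it has multiplicity at most $C(1+t)$. Thus $\|w_I'\|_2\le C\Lambda$. Also $\|u\circ\phi_s-w_I\|_{L^2(I)}\le C\sqrt\varepsilon$ for $0\le s\le1$. The inequality

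$$\sup_I|q|^2\le C\|q\|_2(\|q\|_2+\|q'\|_2)\tag{14}$$

then gives

$$\int_0^1\sup_I|u\circ\phi_s-w_I|^2\,ds\le C\Lambda\sqrt\varepsilon\to0.\tag{15}$$

Let $S':I\to J$ be a transition map along orbits whose travel time $t(h)$ has finitely many, at most logarithmic, singularities. Then
$$|w_J(S'h)-w_I(h)|\le\int_0^{t(h)+1}|vu|(\phi_sh)\,ds .$$
Outside a set of length $\varepsilon$, we have $t(h)\le C|\log\varepsilon|$. There we use Cauchy–Schwarz and the multiplicity bound. On the exceptional set we use the boundedness of $u$. The result is

$$\|w_J\circ S'-w_I\|_2\le C\sqrt\varepsilon\,|\log\varepsilon|.\tag{16}$$

Take $I=J$ and $S'=S$. By Lemma 8, along a subsequence $w_J$ converges uniformly to a constant $c$.

**Convergence inside $\mathcal E$.** By (15), there are $s_\varepsilon\in[0,1]$ such that $u\to c$ uniformly on the arcs $\phi_{s_\varepsilon}J$. Let $x_\varepsilon\to x\in\mathcal E$ with $x$ regular. The orbit of $x$ crosses the interior of $J$. Moreover $X_{\varepsilon s}\to\phi_sx$ in probability, uniformly for bounded $s$. So, with probability tending to one, $X$ hits $\phi_{s_\varepsilon}J$ within time $O(\varepsilon)$.

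Dynkin's formula gives $u(x_\varepsilon)\to c$. In particular, $u\to c$ in $L^1(\mathcal E)$. Now (12), with $\beta(s)=s-c$, yields

$$\sum_e\Theta_e(U_e-c)=m(\mathcal E)\big(\lambda c-\bar g(\mathcal E)\big).\tag{17}$$

**Convergence on the boundary.** Let $\ell$ be a boundary loop of $\mathcal E$, and let $x\in\ell$ be different from the saddle. Let $I\subset\mathcal E$ be a short transversal arc ending at $x$. Orbits from $I\setminus\{x\}$ follow $\ell$, pass the saddle, and follow its other unstable separatrix. That separatrix is dense in $\mathcal E$, so it meets the interior of $J$.

For short $I$, we thus get a transition map $S':I\to J$ that is a single translation. Apply (14) to $w_J\circ S'-w_I$ and use (16). This shows that $w_I\to c$ uniformly. By (15), $u\to c$ in $L^2$ on the arc $\phi_{[0,1]}x$. Since $x$ is arbitrary and $u$ is bounded,

$$\int_\ell(u-c)^2\,dl\to0.\tag{18}$$

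**Incoming ends.** We claim that $U_e=c$ if the end $e$ bounded by $\ell$ is incoming.

Let $\Omega=\{0<h<r\}$ in that cylinder. It has piecewise smooth boundary, and $h$ is smooth up to the boundary. Fix a small $\theta>0$ and put

$$\psi=(u-c)^2,\qquad\zeta(h)=1-e^{-h/(\theta\delta^2)},\qquad\chi=\chi_0(h)\zeta(h).$$

Since $L\psi\ge-C$, we have $\int_\Omega\chi L\psi\ge-Cm(\Omega)$. Integrate by parts. The term containing $v$ vanishes. The only boundary term is at most $C\theta^{-1}\int_\ell\psi\,dl$, which tends to zero by (18). Using $\delta^2\zeta''=-\zeta'/\theta$, we obtain

$$-Cm(\Omega)\le-\int_\Omega\psi\,\chi_0'\,bh+\int_\Omega\psi\,\chi_0\,\zeta'\,G+o(1),\tag{19}$$

where $G=-b_\delta h-\theta^{-1}a\nabla h\cdot\nabla h+\delta^2\operatorname{div}(a\nabla h)$. By ellipticity,

$$G\le C|\nabla h|\,1_{\{|\nabla h|\le C\theta\}}+C\delta^2 .$$

By the Morse lemma, the part of any level curve where $|\nabla h|\le C\theta$ has length $O(\theta)$. Also $\int\zeta'\,dh\le1$ and $P(h)=O(|\log h|)$. By the coarea formula, the last integral in (19) is at most $C\theta+C\delta^2|\log(\theta\delta^2)|$.

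Let $\varepsilon\to0$, then $\theta\to0$, then $r\to0$. This gives $\Theta_e(U_e-c)^2\ge0$. Since $\Theta_e<0$, the claim follows.

Combining the claim with (17), we have

$$U_e=c\ \text{ for incoming }e,\qquad\sum_{e\ \rm out}\frac{\Theta_e}{m(\mathcal E)}(U_e-c)=\lambda c-\bar g(\mathcal E).\tag{20}$$

### 5.6. Identification of the limit

Define $U$ at each minimal component to be its constant $c$, and at each figure-eight to be the right side of (13). Start $Y$ at a minimal component or at an edge point with $\Theta\ne0$. Consider

$$e^{-\lambda t}U(Y_t)+\int_0^te^{-\lambda s}\bar g(Y_s)\,ds .$$

By (10), this quantity is constant while $Y$ moves along an edge. By (13) and (20), it does not jump when $Y$ arrives at a vertex. Its jump on leaving a figure-eight has mean zero. Its jump on leaving a minimal component is compensated by its drift there, by (20).

Only finitely many vertex visits occur in bounded time, so its expectation is constant. Letting $t\to\infty$ gives $U\circ\pi=R_\lambda g$. This proves Proposition 5, and hence Theorem 3(b) and (c). ∎

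## 6. Proof of Theorem 4

In both examples, $v+\varepsilon b$ has an exact first integral on a suitable region, and weak noise almost conserves it. For $\delta=0$, the phenomenon in (i) goes back to [BF].

### (i) The sphere

Let $\iota_vm=dH$, where $H$ is a Morse function with two maxima, two minima and two saddles. Going downward, the edges from the two maxima merge at a saddle with $H=1$. The resulting edge splits at a saddle with $H=0$.

Remove small discs, bounded by level curves, around the four extrema. Call the remaining surface $M'$. Choose a smooth $K:M'\to\mathbb R/\mathbb Z$ such that:

* $K$ vanishes near both saddles;
* $K$ is a diffeomorphism on each level circle near $\partial M'$;
* the field $b$ defined by $\iota_bm=dK$ enters $M'$ through the two upper circles and leaves through the two lower ones.

This is possible because the four boundary degrees sum to zero. Extend $b$ smoothly to the sphere. Take a smooth initial density supported inside a thin collar of one upper circle. Then $Y$ moves downward. At a suitable time $T$ it is inside each of the lower discs with probability $1/2$.

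Let $\varepsilon=1/n$ and $\xi=nH+K\bmod1$. This is a first integral of $\varepsilon^{-1}v+b$ on $M'$. For large $n$, its only critical points are the two saddles, and both have value $0$.

By Ehresmann's theorem, $\{\xi\ne0\}$ is the product of $(0,1)$ with a compact one-manifold that has one boundary point on each boundary circle. The arcs of this one-manifold are orbits, so each joins an upper circle to a lower circle. The part of the collar where $\xi\ne0$ is connected. Its component in $\{\xi\ne0\}$ therefore meets only one lower circle. To leave $M'$ through the other lower circle, $X$ must hit $\{\xi=0\}$.

Until $X$ leaves $M'$, a real lift of $\xi(X_t)$ has drift $O(\delta^2/\varepsilon)$ and quadratic variation $O(\delta^2/\varepsilon^2)$ on $[0,T]$. Moreover $\mathbb P(\operatorname{dist}(\xi(X_0),0)<s)\le Cs$, uniformly in $n$. If $\delta\le c\varepsilon$, Doob's inequality bounds the probability of hitting $\{\xi=0\}$ by
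$$Cs+Cc^2/s^2+o(1).$$
Choose $s$, and then $c$, so that this is less than $1/4$. For every large $n$, one of the two lower exits then has probability less than $1/4$ by time $T$. Convergence to $Y$ would force both probabilities to tend to $1/2$. ∎

### (ii) The torus

**The unperturbed flow.** On $\mathbb R^2/\mathbb Z^2$, let $v=(H_y,-H_x)$, where on the unit square

$$H=y-\alpha k(x)+f(x,y),\qquad\alpha=(\sqrt5-1)/2 .$$

Here $k$ is smooth, vanishes for $x\le2/3$, and equals $1$ near $x=1$. The function $f$ is the sum of a negative radial bump at $(\frac12,\frac13)$ and a positive radial bump at $(\frac12,\frac23)$. Each has radius less than $1/10$ and a monotone profile whose absolute slope crosses the value $1$ exactly twice, transversally.

Each bump creates one centre, and one saddle with a loop around that centre. Let $y_1<y_2$ be the saddle values of $H$. Adjust the bumps so that $y_2-y_1\notin\mathbb Z+\alpha\mathbb Z$, which excludes connections between the saddles. The return map to $\{x=0\}$ is the rotation by $\alpha$. So the complement $\mathcal E$ of the interiors of the loops is an ergodic minimal component satisfying (B).

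**The perturbation.** The function $H$ increases strictly along the vertical segment joining the centres. Take a thin flow box around the part of this segment where $H$ lies in a neighbourhood of $[y_1,y_2]$. Use coordinates $(H,s)$ with $v=\partial_s$. Put

$$b=100\,k'(x)\,\partial_y+\chi_1(H)\chi_2(s)\,\partial_H .$$

The second term is supported in the box, with $\chi_1=1$ near $[y_1,y_2]$, $\chi_2\ge0$ and $\int\chi_2=1$.

Then $\operatorname{div}b=0$ on $\mathcal E$. One loop is incoming with flux $-1$, and the other is outgoing with flux $1$. So $Y$ leaves $\mathcal E$ at rate $1/m(\mathcal E)\ge1$. At distance greater than $\varepsilon$ from $y_1$ and $y_2$, the return map of $v+\varepsilon b$ is exactly

$$y\mapsto y+\alpha+100\varepsilon+\varepsilon1_{(y_1,y_2)}(y)\pmod 1,$$

and the corresponding orbit segments lie in $\mathcal E$.

**An annulus of closed orbits.** Let $p/q>\alpha$ be a convergent of $\alpha$. Choose $y_*$ so that all the points $y_*+jp/q$ are at distance at least $1/(4q)$ from $y_1$ and $y_2$, modulo $1$. Let $n_j$ count the indices $0\le i<j$ with $y_*+ip/q\in(y_1,y_2)$ modulo $1$. Set

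$$\varepsilon=\frac{p/q-\alpha}{100+n_q/q}\le\frac1{100q^2}.$$

For $|\xi|\le1/(8q)$ and $j\le q$, the $j$-th return of $y_*+\xi$ is

$$y_*+\xi+jp/q+\varepsilon(n_j-jn_q/q).$$

This follows by induction. The last term is at most $1/(100q)$ in absolute value, so the orbit stays more than $\varepsilon$ away from $y_1,y_2$ and has the same itinerary as $y_*+jp/q$.

At $j=q$ the orbit closes. These closed orbits fill an annulus in $\mathcal E$. On it, their label $\xi$ is a first integral with $d\xi=\iota_{v+\varepsilon b}m$. Indeed, both forms are invariant under $v+\varepsilon b$, and they agree along the initial segment. So the first and second derivatives of $\xi$ are bounded uniformly in $q$.

**Conclusion.** Take a smooth initial density that depends only on $x$ and is supported in $0<x<1/3$. In this strip, the set $\{|\xi|\le1/(16q)\}$ consists of $q$ horizontal bands of width $1/(8q)$. It has initial probability $1/8$.

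Suppose $\delta\le c\sqrt\varepsilon$. By Itô's formula and Doob's inequality, a trajectory starting in this set leaves the annulus before time $3$ with probability at most $Cq^2\delta^2\le Cc^2$. This is at most $1/2$ for small $c$.

So along this sequence $\varepsilon\to0$, the process $Y^\varepsilon$ remains at the vertex $\mathcal E$ throughout $[0,3]$ with probability at least $1/16$. This event is closed in path space, and its probability for $Y$ is at most $e^{-3}<1/16$. Hence $Y^\varepsilon$ does not converge to $Y$. ∎
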